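\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}[section]}
{\theorembodyfont{\rmfamily}\newtheorem{example}{Example}[section]}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cqfd}{\hfill $\blacksquare$\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1:}\ }

\begin{document}

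\title{\bf SIN-TREES AND THE EQUILIBRIA\\ OF CRITICAL BRANCHING RANDOM WALKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the equilibria of a critical branching random walk on $\R^d$ or $\Z^d$, and more generally all its versions indexed by $\Z$. The step distribution is an arbitrary aperiodic law, and no integrability or translation invariance is required of the equilibrium. The offspring distribution satisfies a condition that holds if it has finite variance or is attracted to a stable law with index in $(1,2]$. We prove that every such population is a mixture of Poisson systems of infinite families, indexed by the exponential tilts of the step distribution. For centred or symmetric steps, either the void configuration is the only equilibrium, or the equilibria are the mixtures of the classical one-parameter family. This was known for Brownian motion and, in high dimension, for some special walks. For planar walks with a drift we find extremal equilibria of infinite intensity. The proof treats a family as a tree with immigration along a single infinite line of descent, and shows that the law of this line is absolutely continuous with respect to that of a random walk.

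\vspace{4mm}
\noindent{\it MSC 2020 subject classifications:} 60J80, 60K35, 60G55, 60J50.

\vspace{2mm}
\noindent{\it Key words and phrases:} critical branching random walk, equilibrium, entrance law, size-biased tree, immigration, Choquet--Deny theorem, Hellinger distance.
\end{abstract}

\section{Introduction}

\subsection{Critical branching random walks and their equilibria.}

In a critical branching process the progeny of one individual is finite. An infinite population whose members also move in space can nevertheless be in statistical equilibrium. In this paper we list all the ways in which this can happen when the motion is a random walk.

Let $\G$ be $\R^d$ or $\Z^d$, and let $dx$ be the Lebesgue or the counting measure. A {\it configuration} is a locally finite point measure $X$ on $\G$. We write $\la X,\varphi\ra=\sum_{z\in X}\varphi(z)$, where points are repeated according to their multiplicity, and $X+y$ for the translate of $X$ by $y$. Let $\mu$ be a probability measure on $\N$ with mean $1$ and $\mu(1)<1$. Denote its generating function by $g$ and set
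$$\psi(s)=g(1-s)-1+s\;,\quad s\in[0,1].$$
We consider either of the following two dynamics.
\begin{description}
\item{(D)} At each integer time, every individual is replaced by a $\mu$-distributed number of children. Their displacements from the parent are independent, with a common law $p$.
\item{(C)} The individuals move as independent copies of a $\G$-valued L\'evy process $W$. Each is replaced at rate one by a $\mu$-distributed number of children, born at its position. We observe the population at integer times, and $p$ stands for the law of $W_1$.
\end{description}
We assume throughout that
\begin{equation}\label{H}
\limsup_{s\to0}\frac{\psi(s/2)}{\psi(s)}<\frac12
\end{equation}
and that the walk is aperiodic:
\begin{equation}\label{A}
\mbox{the differences of points of ${\rm supp}\,p$ generate a dense subgroup of $\G$.}
\end{equation}
Condition (\ref{H}) holds if $\mu$ has finite variance. It also holds if $\mu$ is attracted to a stable law with index in $(1,2]$, since $\psi$ is then regularly varying with that index. Periodic walks are discussed in Remark \ref{periodic}. {\it No moment or regularity assumption is made on $p$.}

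An {\it equilibrium} is a law on configurations that is preserved by one step of the dynamics. An {\it eternal population} is a Markov chain of configurations $(X_n;\,n\in\Z)$ that evolves by these dynamics. Thus the equilibria are the marginals of the stationary eternal populations.

For a Borel function $u:\G\to[0,1]$ we set
$$X^u=\prod_{z\in X}(1-u(z))\;,\quad \tau_yu=u(\cdot+y)\;,\quad Pu=\int p(dy)\,\tau_yu .$$
The {\it generating functional} of a random configuration is $u\mapsto\E[X^u]$. It is determined by its values on the set $C_c$ of continuous functions with compact support and values in $[0,1)$. Let $\cN$ be the population at time $1$ issued from one individual at the origin. Then
\begin{equation}\label{step}
\E[X_{n+1}^u\mid X_n]=X_n^{Tu}\;,\quad\mbox{where}\quad Tu(x)=\E[1-\cN^{\tau_xu}]\le Pu(x).
\end{equation}

Eternal populations can be built from exponentials. For $\theta\in\R^d$ put
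$$\lambda(\theta)=\int e^{-\theta\cdot y}p(dy)\;,\quad \Theta=\{\lambda<\infty\}\;,\quad \nu^\theta_n(dx)=\lambda(\theta)^ne^{\theta\cdot x}dx\quad(\theta\in\Theta).$$
Since $\nu^\theta_nP=\nu^\theta_{n+1}$, the following limit is nonincreasing:
\begin{equation}\label{Vtheta}
V^\theta(u)=\lim_{k\to\infty}\nu^\theta_{-k}(T^ku).
\end{equation}
For $c\ge0$, $\exp(-cV^\theta)$ is the limiting generating functional at time $0$ of the population started at time $-k$ from a Poisson process with intensity $c\nu^\theta_{-k}$. For $\theta=0$ it is the generating functional of a translation invariant equilibrium, which we denote by $\Pi_c$. The system is called {\it persistent} if $V^0\not\equiv0$.

\subsection{Background on equilibria and on trees with immigration.}

Persistence is a classical subject. In case (D) with finite variance, it is equivalent to the transience of the symmetrized walk (see Kallenberg \cite{Kal77} and \cite{MKM}, Chapter 12). For stable motions and stable branching, see Gorostiza and Wakolbinger \cite{GW}. The classification of equilibria is also classical under an a priori condition such as finite intensity or translation invariance: see \cite{MKM}, \cite{LMW}, and \cite{Dy89} for superprocesses. Equilibria with exponential intensity on the line are studied by Kabluchko \cite{Kab}.

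Much less is known without such a condition. The difficulty is to rule out populations with infinite mean, in which huge and remote clusters make up for the losses due to branching. For binary branching Brownian motion, Bramson, Cox and Greven proved that the void is the only equilibrium if $d\le2$ \cite{BCG93}, and that the equilibria are the mixtures of the $\Pi_c$ if $d\ge3$ \cite{BCG97}. Klenke \cite{Kle} extended this to Brownian motion with stable branching. These proofs rest on estimates for a semilinear heat equation. Rapenne \cite{Rap} took up the question for branching random walks. He answered it by probabilistic arguments for Gaussian, stable and finite range steps, above the critical dimension. We know of no earlier result for general steps. The analogous problem for {\it supercritical} branching Brownian motion on the line is solved in \cite{CGS} and \cite{CCSZ}, with the help of sharp estimates on its maximum.

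Our starting point is the description of size-biased trees used by Duquesne \cite{Du}. Such a tree is a {\it sin-tree}, that is, it has a single infinite line of descent, which we call the {\it spine}. The rest of the tree is made of independent subtrees that immigrate along the spine. The immigration mechanism is the derivative $\psi'$ of the branching mechanism, so that a Laplace transform of the population at a given level takes the form $\exp(-\int\psi'(u_s)ds)$, where $u$ solves the branching equation (\cite{Du}, Theorem 1.2 and Section 3.3). Related constructions are Kallenberg's backward tree \cite{Kal77} and the trees of \cite{CRW} and \cite{LPP}.

In those works the law of the spine is given, and the immigration formula is used to study the tree. We argue in the other direction. Seen from one of its members, a family in an arbitrary eternal population has the same immigration structure, but the law of its spine is unknown. We use the immigration to identify that law.

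\subsection{Statements of the main results.}

Set $\Theta_*=\{\theta\in\Theta:V^\theta\not\equiv0\}$. We say that a Borel measure $M$ on $\Theta_*$ is {\it admissible} if
$$V^M_n(u):=\int\lambda(\theta)^nV^\theta(u)\,M(d\theta)<\infty\;,\quad n\in\Z,\ u\in C_c .$$
There is then an eternal population with $\E[X_n^u]=\exp(-V_n^M(u))$, whose law we denote by $\bP_M$ (see Example \ref{expo}). The set of admissible measures is equipped with the $\sigma$-field generated by the maps $M\mapsto M(B)$. Our main result is the following.

\begin{theorem}\label{main}
Assume that (\ref{H}) and (\ref{A}) hold.

\noindent (i) The set $\Theta_*$ contains $\Theta\setminus\{0\}$.

\noindent (ii) The law of any eternal population equals $\int\bP_M\,\Lambda(dM)$ for a unique probability measure $\Lambda$ on the set of admissible measures.

\noindent (iii) The equilibria are exactly the laws with generating functional
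\begin{equation}\label{equil}
u\longmapsto\int\Lambda(dM)\,\exp\Big(-\int V^\theta(u)\,M(d\theta)\Big),
\end{equation}
where $\Lambda$ is carried by the admissible measures such that $M(\lambda\ne1)=0$. The equilibrium determines $\Lambda$.
\end{theorem}

The next statement extends the results of \cite{BCG93}, \cite{BCG97}, \cite{Kle} and \cite{Rap} on equilibria to general walks, in every dimension. For superprocesses, see Remark \ref{super}.

\begin{corollary}\label{centred}
Assume that (\ref{H}) and (\ref{A}) hold and that $\lambda(\theta)\neq1$ for all $\theta\ne0$. This is the case if $p$ is centred, or symmetric, or has no exponential moment. If the system is persistent, the equilibria are exactly the mixtures of the $\Pi_c$, $c\ge0$. Otherwise the void configuration is the only equilibrium.
\end{corollary}

In the presence of a drift, a finite intensity assumption does lose extremal equilibria.

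\begin{corollary}\label{drift}
Assume that (\ref{H}) and (\ref{A}) hold, that $d=2$, that $\Theta=\R^2$ and that $p$ has a non-zero mean. Then there is an extremal equilibrium under which every non-empty open set contains an infinite mean number of individuals.
\end{corollary}

The proof of Theorem \ref{main} has three steps, and none of them requires an estimate on the transition kernel of the walk.

\noindent$\bullet$ The immigration along the spine that reaches a given window is summable (Lemma \ref{summable}).

\noindent$\bullet$ Exchanging two consecutive steps of the spine only affects the immigration at those generations. This leads to a convolution equation (Proposition \ref{convol}). A theorem of Deny then splits the population into parts that are covariant under translations. The use of the Choquet--Deny equation goes back to Liggett's work on independent particles \cite{Lig}.

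\noindent$\bullet$ For a covariant part, spreading a test function by one step of the walk increases a bounded concave functional, and branching decreases it by a summable amount. The total increase is therefore finite. It dominates the sum of the squared Hellinger distances between the steps of the spine and those of a tilted walk (Proposition \ref{ac}), and this forces the intensity to be finite. This step is in the spirit of the entropy method for Poisson boundaries \cite{KV}.

In Section 2 we introduce entrance families and their spines. Covariant families are identified in Section 3. Section 4 contains the convolution equation and the proofs of the three statements above. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Entrance families and their spines}

\subsection{The one-step operator}

The intensity of $\cN$ is $p$. Let $(\mathbf N_y)$ be its reduced Palm kernel, which is defined by
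$$\E\Big[\sum_{y\in\cN}F(y,\cN-\delta_y)\Big]=\int p(dy)\,\mathbf N_y[F(y,\cN)] .$$
We set $a^u(x,y)=\mathbf N_y[\cN^{\tau_xu}]$ and $Lu=Pu-Tu$. The siblings of a tagged child are immigrants with mechanism $\psi'$. More precisely, size-biasing the offspring numbers gives
\begin{equation}\label{immig}
\begin{array}{ll}
a^u(x,y)=1-\psi'(Pu(x)) & \mbox{in case (D),}\\[1mm]
a^u(x,y)=\E\big[\exp\big(-\int_0^1\psi'(T_{1-s}u(x+W_s))\,ds\big)\,\big|\,W_1=y\big] & \mbox{in case (C).}
\end{array}
\end{equation}
Here $T_s$ and, below, $P_s$ are the analogues of $T$ and $P$ for a duration $s$.

We often use the fact that $t\mapsto1-X^{tu}$ is concave and vanishes at $0$. The same is therefore true of $t\mapsto T^k(tu)$ and of $t\mapsto1-a^{tu}$. We write $\|u\|$ for the supremum of $u$.

\begin{lemma}\label{onestep}
There are constants $s_0\in(0,1/4]$, $\rho<1/2$ and $\gamma>1$ such that, for all Borel functions $u$ with $0\le u\le s_0$:

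\noindent (i) $a^u\ge1-\psi'(\|u\|)\ge1/2$ and $Tu\ge(1-\psi'(\|u\|))Pu$;

\noindent (ii) $\int p(dy)\,(1-a^u(x,y))\,u(x+y)\le2Lu(x)$;

\noindent (iii) $c\,(Pu)^2\le Lu\le C\,P(u^\gamma)$;

\noindent (iv) $L(u/2)\le\rho\,Lu$.
\end{lemma}

\pf{Proof} The function $\psi'(s)=1-g'(1-s)$ is concave and increasing, and it vanishes at $0$. Hence $\psi(ts)\ge t^2\psi(s)$ for $t\in[0,1]$, and in particular $\psi(s)\ge\mu(0)s^2$. Since $\psi$ is strictly convex, (\ref{H}) provides $\rho_0<1/2$ such that $\psi(s/2)\le\rho_0\psi(s)$ on $[0,1]$. Thus $\psi(s)\le Cs^\gamma$ with $\gamma=\log_2(1/\rho_0)>1$.

Differentiating $t\mapsto T(tu)$, we get
$$Tu(x)=\int_0^1dt\int p(dy)\,a^{tu}(x,y)\,u(x+y).$$
Together with (\ref{immig}) this gives $(i)$ for small $s_0$. Since $1-a^{tu}\ge t(1-a^u)$, it also gives $(ii)$.

In case (D) we have $Lu=\psi(Pu)\le P(\psi(u))$, and $(iii)$ and $(iv)$ follow. In case (C) we have $Lu=\int_0^1P_{1-s}\psi(T_su)\,ds$. The proof of $(i)$ shows that $\kappa P_su\le T_su\le P_su$ for $s\le1$, where $\kappa=1-\psi'(s_0)$. Therefore
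$$\kappa^2L^*u\le Lu\le L^*u\;,\quad\mbox{where}\quad L^*u=\int_0^1P_{1-s}\psi(P_su)\,ds .$$
Jensen's inequality gives $\psi(Pu)\le L^*u\le P(\psi(u))$, and clearly $L^*(u/2)\le\rho_0L^*u$. This proves $(iii)$, and $(iv)$ with $\rho=\rho_0/\kappa^2$, which is less than $1/2$ for small $s_0$. \cqfd

From now on $\cU$ denotes the set of functions $u\in C_c$ with $\|u\|\le s_0$. For $u\in\cU$ we write
$$u_k=T^ku\;,\quad h_k=Pu_{k-1}\;,\quad \ell_k=h_k-u_k=Lu_{k-1}\;,\quad a_k=a^{u_{k-1}} .$$
We have $\|u_k\|\le s_0$. Moreover $\|u_k\|\to0$, because a single family dies out. By Lemma \ref{onestep},
\begin{equation}\label{basic}
u_k\le h_k\le2u_k\;,\quad h_k\le(1+o(1))u_k\ \mbox{ uniformly}\;,\quad h_k^2\le C\ell_k .
\end{equation}

\subsection{Definitions and examples}

A {\it L\'evy measure} is a measure $Q$ on non-zero configurations such that $Q(X(K)>0)<\infty$ for every compact set $K$. We use two standard facts (see \cite{Kal17}, Chapters 3 and 4).

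\noindent$\bullet$ A random configuration is infinitely divisible if and only if its generating functional is $\exp(-Q[1-X^u])$ for a L\'evy measure $Q$, which is then unique. By analytic continuation, $Q$ is determined by the values $Q[1-X^u]$, $u\in\cU$.

\noindent$\bullet$ Suppose that a sequence of generating functionals converges on $C_c$ to $F$, and that $F(\eps u)\to1$ as $\eps\to0$ for each $u$. Then $F$ is a generating functional and the laws converge weakly. Infinite divisibility is preserved in the limit.

An {\it entrance family} is a sequence $(Q_n;\,n\in\Z)$ of L\'evy measures whose functionals $V_n(u)=Q_n[1-X^u]$ satisfy
\begin{equation}\label{entrance}
V_{n+1}(u)=V_n(Tu)\;,\quad u\in\cU .
\end{equation}
Under $Q_n$, one step of the dynamics produces a locally finite configuration almost everywhere, because $V_n(T(\eps u))\to0$ as $\eps\to0$. By uniqueness, its distribution on non-zero configurations is $Q_{n+1}$. In particular (\ref{entrance}) holds for all Borel functions $u:\G\to[0,1]$.

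For $\theta\in\Theta$, the family is called {\it $\theta$-covariant} if
\begin{equation}\label{cov}
Q_n[F(X+y)]=\lambda(\theta)^ne^{-\theta\cdot y}\,Q_0[F(X)]
\end{equation}
for all $n$, all $y$ and all Borel functions $F\ge0$.

\begin{example}\label{expo}
{\it The exponential families.} The Poisson populations described after (\ref{Vtheta}), with $c=1$, are infinitely divisible and have intensity $\nu_0^\theta$ at time $0$. They converge to an infinitely divisible law with intensity at most $\nu_0^\theta$. Let $Q^\theta$ be its L\'evy measure. Both $V^\theta(u)$ and $Q^\theta[1-X^u]$ are $1$-Lipschitz functions of $u\in L^1(\nu^\theta_0)$, so they agree for all integrable $u:\G\to[0,1]$. By (\ref{Vtheta}),
$$V^\theta(Tu)=\lambda(\theta)V^\theta(u)\quad\mbox{and}\quad V^\theta(\tau_yu)=e^{-\theta\cdot y}V^\theta(u).$$
Thus $(\lambda(\theta)^nQ^\theta)$ is a $\theta$-covariant entrance family. If $M$ is admissible, the measures $\int\lambda(\theta)^nQ^\theta M(d\theta)$ also form an entrance family. By (\ref{step}), the corresponding infinitely divisible laws are the marginals of an eternal population. This defines $\bP_M$.
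\end{example}

Fix a non-zero function $u^*\in\cU$. Every $u\in C_c$ is bounded by a finite sum $\sum_i\tau_{y_i}u^*$, and a union bound gives
\begin{equation}\label{cover}
V^\theta(u)\le V^\theta(u^*)\sum_ie^{-\theta\cdot y_i}.
\end{equation}
In particular $\Theta_*=\{\theta:V^\theta(u^*)>0\}$.

\begin{lemma}\label{tilt}
If $\theta\in\Theta\setminus\{0\}$ and $u\in\cU$, then $V^\theta(\eps u)/\eps\to\nu_0^\theta(u)$ as $\eps\to0$.
\end{lemma}

\pf{Proof} By Minkowski's inequality, the norm of $P$ on $L^\gamma(\nu_0^\theta)$ is at most $\lambda(\theta/\gamma)$. By (\ref{A}), $\theta\cdot y$ is not $p$-a.s.\ constant, so Jensen's inequality gives $r:=\lambda(\theta/\gamma)^\gamma/\lambda(\theta)<1$. Using Lemma \ref{onestep} $(iii)$ and $u_k\le P^ku$, we obtain
$$0\le\nu_0^\theta(u)-V^\theta(u)=\sum_{k\ge1}\nu^\theta_{-k}(\ell_k)\le C\sum_{k\ge0}\nu^\theta_{-k}\big((P^ku)^\gamma\big)\le\frac{C}{1-r}\,\nu_0^\theta(u^\gamma).$$
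It remains to replace $u$ by $\eps u$. \cqfd

The {\it tail} of an eternal population is the $\sigma$-field $\bigcap_n\sigma(X_k;\,k\le n)$.

\begin{lemma}\label{tail}
Let $(X_n)$ be an eternal population with trivial tail. There is an entrance family such that $\E[X_n^u]=e^{-V_n(u)}$ for all $n$ and all Borel functions $u:\G\to[0,1]$. Moreover, for $u\in\cU$,
\begin{equation}\label{lln}
\la X_{n-k},u_k\ra\xrightarrow[k\to\infty]{}V_n(u)\quad\mbox{a.s.}
\end{equation}
and
\begin{equation}\label{linear}
V_{-k}(2u_k)\xrightarrow[k\to\infty]{}2V_0(u).
\end{equation}
\end{lemma}

\pf{Proof} Set $V_n(u)=-\log\E[X_n^u]$, and let $u\in C_c$. By (\ref{step}), $(X_{n-k})^{T^ku}$ is a reverse martingale in $k$. It converges a.s.\ to $e^{-V_n(u)}>0$. Since $\|T^ku\|\to0$, (\ref{lln}) follows, for every $u\in C_c$.

Let $j\ge1$, and start the dynamics at time $n-k$ from a Poisson process with random intensity $X_{n-k}/j$. The generating functional at time $n$ is $\E[\exp(-\la X_{n-k},T^ku\ra/j)]$, which tends to $e^{-V_n(u)/j}$. This limit is therefore a generating functional, so $X_n$ is infinitely divisible. Relation (\ref{entrance}) follows from (\ref{step}). Finally, (\ref{lln}) gives $(X_{-k})^{2u_k}\to e^{-2V_0(u)}$ a.s., and (\ref{linear}) follows by taking expectations. \cqfd

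\subsection{The spine and its immigration}

In this section we fix an arbitrary entrance family and $u\in\cU$. By concavity, $V_{-k}(tu_k)\le V_0(tu)$ for $t\le1$, and the right side tends to $0$ with $t$. Hence $\la X,u_k\ra<\infty$, $Q_{-k}$-a.e. We define measures $\Gamma_k$ on $\G$ and operators $A_k$ by
$$\Gamma_k(\varphi)=Q_{-k}\Big[\sum_{z\in X}\varphi(z)\,(X-\delta_z)^{u_k}\Big]\;,\quad A_k\varphi(x)=\int p(dy)\,a_k(x,y)\,\varphi(x+y).$$
In the definition of $\Gamma_{k-1}$, decompose the sum according to the parent $x$ of $z$. The siblings of $z$ contribute the factor $a_k(x,z-x)$, and the children of the other individuals contribute $(X-\delta_x)^{u_k}$. Therefore
\begin{equation}\label{rec}
\Gamma_{k-1}(\varphi)=\Gamma_k(A_k\varphi).
\end{equation}
Put $w_0=u$ and $w_k=A_kw_{k-1}$. The same decomposition shows that $w_k$ is the derivative of $t\mapsto T^k(tu)$ at $t=1$. By concavity, $w_k\le u_k$.

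By (\ref{rec}) and Kolmogorov's theorem, there is a measure $\bS$ on sequences $(S_k;\,k\ge0)$ in $\G$ such that
\begin{equation}\label{spine}
\bS[F(S_0,\dots,S_k)]=\int\Gamma_k(dx_k)\int p^{\otimes k}(dy)\,F(x_0,\dots,x_k)\,u(x_0)\prod_{j=1}^ka_j(x_j,y_j),
\end{equation}
where $x_{j-1}=x_j+y_j$. Its total mass $\Gamma_0(u)$ is the derivative of $t\mapsto V_0(tu)$ at $t=1$, which is at most $V_0(u)$. We call $(S_k)$ the {\it spine}, and we denote its steps by $Y_k=S_{k-1}-S_k$. One should think of $S_k$ as the position at time $-k$ of the ancestor of an individual tagged at time $0$. The product in (\ref{spine}) is the generating functional of the cousins that immigrate along its first $k$ ancestors.

We also need these objects for the test function $\eps u$, $0<\eps\le1$. We then add a superscript $\eps$. Note that $\eps u_k\le u_k^\eps\le u_k$ and that
\begin{equation}\label{deriv}
w_k^\eps=\eps\,\frac{d}{d\eps}u_k^\eps\;,\qquad \bS^\eps[1]=\eps\,\frac d{d\eps}V_0(\eps u).
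\end{equation}

The next lemma is the only place, apart from Lemma \ref{tilt}, where (\ref{H}) is needed. Set
$$\sigma_k(t)=Q_{-k}\big[\la X,\ell_k\ra\,e^{-t\la X,u_k\ra}\big]\quad\mbox{and}\quad\eta_k=\Gamma_k\big((P-A_k)u_{k-1}\big).$$

\begin{lemma}\label{summable}
For every $t>0$, $\sum_k\sigma_k(t)<\infty$. Moreover $\sum_k\eta_k<\infty$, and $\bS$-a.e.
\begin{equation}\label{finiteimm}
\sum_k\big(1-a_k(S_k,Y_k)\big)<\infty .
\end{equation}
\end{lemma}

\pf{Proof} Let $t=2^{-j}$ with $j\ge1$, and put $b=t-\rho^j>0$. By Lemma \ref{onestep} $(iv)$,
$$T(tu_{k-1})=th_k-L(tu_{k-1})\ge tu_k+b\,\ell_k .$$
If $0\le v\le v'\le1/2$, then $X^v-X^{v'}\ge\la X,v'-v\ra X^{v'}$ and $X^{v'}\ge e^{-2\la X,v'\ra}$. We apply this with $v=tu_k$ and $v'=tu_k+b\ell_k\le th_k\le2tu_k$. By (\ref{entrance}),
$$V_{-k+1}(tu_{k-1})-V_{-k}(tu_k)\ge b\,\sigma_k(4t).$$
Summing over $k$ gives $\sum_k\sigma_k(4t)\le V_0(tu)/b$. Since $t$ can be arbitrarily small, the first assertion follows.

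Next, $(X-\delta_z)^{u_k}\le2e^{-\la X,u_k\ra}$. Thus Lemma \ref{onestep} $(ii)$ gives $\eta_k\le2\Gamma_k(\ell_k)\le4\sigma_k(1)$. Finally, $\bS[1-a_k(S_k,Y_k)]\le\Gamma_k((P-A_k)w_{k-1})\le\eta_k$. \cqfd

\begin{lemma}\label{tight}
As the compact set $K$ increases to $\G$, $\sup_k\bS(Y_k\notin K)$ tends to $0$.
\end{lemma}

\pf{Proof} For $k\ge2$, consider the measure
$$R(dx,dy,dy')=\Gamma_k(dx)\,p(dy)\,p(dy')\,w_{k-2}(x+y+y'),$$
which is symmetric in $(y,y')$. The distribution of $(S_k,Y_k,Y_{k-1})$ under $\bS$ has density $\alpha\alpha'$ with respect to $R$, where $\alpha=a_k(x,y)$ and $\alpha'=a_{k-1}(x+y,y')$. By symmetry, the distributions of $Y_k$ and $Y_{k-1}$ differ in total variation by at most $2R[1-\alpha\alpha']$. Now (\ref{rec}) and (\ref{basic}) give
\begin{align*}
R[\alpha(1-\alpha')]&=\Gamma_{k-1}\big((P-A_{k-1})w_{k-2}\big)\le\eta_{k-1},\\
R[1-\alpha]&=\Gamma_k\big((P-A_k)Pw_{k-2}\big)\le2\eta_k .
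\end{align*}
By Lemma \ref{summable}, the distributions of the $Y_k$ converge in total variation. Hence they are tight. \cqfd

\section{Covariant entrance families}

Throughout this section $(Q_n)$ is a non-zero $\theta$-covariant entrance family, and $u\in\cU$ is not identically zero. We drop $\theta$ from $\lambda(\theta)$ and $\nu_n^\theta$. By (\ref{cov}),
\begin{equation}\label{conv}
Q_n[F(X)]=\int p(dy)\,Q_{n-1}[F(X+y)].
\end{equation}
The measure $e^{-\theta\cdot x}Q_0[X(dx)]$ is translation invariant and is a countable sum of finite measures. By Fubini's theorem it is a multiple of $dx$. Thus there is a constant $I\in(0,\infty]$ such that
$$Q_n[\la X,\varphi\ra]=I\,\nu_n(\varphi)\;,\quad\varphi\ge0,$$
with the convention $\infty\cdot0=0$. In particular $\Gamma_k=e_k\,\nu_{-k}$ for a Borel function $e_k$ with $0\le e_k\le I$.

\subsection{Absolute continuity of the spine}

Let $\bR$ be the finite measure under which $S_0$ has distribution $u\,\nu_0$ and the steps $Y_j$ are i.i.d., independent of $S_0$, with law
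$$q_\theta(dy)=\lambda^{-1}e^{-\theta\cdot y}p(dy).$$
Its finite-dimensional distributions are given by (\ref{spine}), with $\Gamma_k$ replaced by $\nu_{-k}$ and with the factors $a_j$ removed. On $\mathcal G_k=\sigma(S_0,\dots,S_k)$, the measure $\bS$ therefore has density
$$f_k=D_k\,e_k(S_k)\;,\quad\mbox{where}\quad D_k=\prod_{j=1}^ka_j(S_j,Y_j),$$
with respect to $\bR$.

\begin{proposition}\label{ac}
The measure $\bS$ is absolutely continuous with respect to $\bR$.
\end{proposition}

\pf{Proof} We use the criterion of Kabanov, Liptser and Shiryaev (\cite{Shi}, Chapter VII, Section 6, Theorem 4). It states that $\bS\ll\bR$ if and only if $\sum_k\bR[(1-\sqrt{f_k/f_{k-1}})^2\mid\mathcal G_{k-1}]$ is finite $\bS$-a.e. After integration against $\bS$, it is enough to prove that
\begin{equation}\label{hell}
\sum_{k\ge2}H_k<\infty\;,\quad\mbox{where}\quad H_k=\bR\big[(\sqrt{f_k}-\sqrt{f_{k-1}})^2\big].
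\end{equation}
Fix $k\ge2$. Integrating out the first $k-1$ steps, we find
$$H_k=\int\nu_{-k}(dx)\,p(dy)\,w_{k-1}(x+y)\Big(\sqrt{a_k(x,y)e_k(x)}-\sqrt{e_{k-1}(x+y)}\Big)^2 .$$
Consider the measure $\mathbf m=p(dy)\,Q_{-k}(dX)\,X(dz)\,w_{k-1}(z+y)$ and the two functions
$$\alpha=a_k(z,y)\,(X-\delta_z)^{u_k}\;,\quad\beta=(X-\delta_z)^{\tau_yu_{k-1}} .$$

\medskip
\noindent{\bf Claim 1:} $H_k\le\mathbf m[(\sqrt\alpha-\sqrt\beta)^2]$.

\medskip
\pf{Proof of Claim 1} Take the images of $\alpha\mathbf m$ and $\beta\mathbf m$ under $(y,X,z)\mapsto(z,y)$. The first has density $a_k(x,y)e_k(x)$ with respect to $\nu_{-k}(dx)p(dy)w_{k-1}(x+y)$, by the definition of $e_k$. For the second, apply (\ref{cov}) to the configuration $X+y$. For $G\ge0$ this gives
\begin{align*}
\mathbf m[\beta\,G(z,y)]&=\int p(dy)\,\lambda^{-1}e^{-\theta\cdot y}\,\Gamma_{k-1}\big(G(\cdot-y,y)\,w_{k-1}\big)\\
&=\int\nu_{-k}(dx)\,p(dy)\,w_{k-1}(x+y)\,e_{k-1}(x+y)\,G(x,y).
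\end{align*}
So $H_k$ is the squared Hellinger distance between the two images. The claim follows because this distance does not increase under a measurable map. \cqfd

Write $Z=\la X,u_k\ra$ and $Z_y=\la X,\tau_yu_{k-1}\ra$. Since $(\sqrt r-\sqrt s)^2\le|r-s|$, Claim 1 implies
\begin{equation}\label{three}
\tfrac13H_k\le\mathbf m\big[|\alpha-e^{-Z}|\big]+\mathbf m\big[|\beta-e^{-Z_y}|\big]+\mathbf m\big[(e^{-Z/2}-e^{-Z_y/2})^2\big].
\end{equation}
In each term we bound $w_{k-1}$ by $u_{k-1}$.

\medskip
\noindent{\bf Claim 2:} The first two terms on the right side of (\ref{three}) are summable in $k$.

\medskip
\pf{Proof of Claim 2} Let $0\le v\le1/2$ with $\la X,v\ra<\infty$, and let $z\in X$. From $-s-s^2\le\log(1-s)\le-s$ on $[0,1/2]$ we get
$$\big|(X-\delta_z)^v-e^{-\la X,v\ra}\big|\le2e^{-\la X,v\ra}\big(v(z)+\la X,v^2\ra\big).$$
Take $v=u_k$ and use (\ref{basic}). The first term is at most
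$$\eta_k+2Q_{-k}\big[e^{-Z}\big(\la X,h_ku_k\ra+\la X,h_k\ra\la X,u_k^2\ra\big)\big]\le\eta_k+C\sigma_k(1/2).$$
Now take $v=\tau_yu_{k-1}$ and use (\ref{conv}). The second term is at most
$$2Q_{-k+1}\big[e^{-\la X,u_{k-1}\ra}\big(1+\la X,u_{k-1}\ra\big)\la X,u_{k-1}^2\ra\big]\le C\sigma_{k-1}(1/2).$$
Lemma \ref{summable} proves the claim. \cqfd

\noindent{\bf Claim 3:} The third term on the right side of (\ref{three}) is summable in $k$.

\medskip
\pf{Proof of Claim 3} Set $\Phi(s)=1-e^{-s/2}$ and $B(r,s)=\Phi(r)+\Phi'(r)(s-r)-\Phi(s)$. We first check that
\begin{equation}\label{bregman}
s\,(e^{-r/2}-e^{-s/2})^2\le C\,B(r,s)\;,\quad r,s\ge0 .
\end{equation}
Put $b=r\wedge s$ and $t=|r-s|$. The left side is at most $s\,e^{-b}(t\wedge1)^2$. If $s\ge r$, then $s\le(1+b)(1+t)$ and
$$B(r,s)=e^{-b/2}\big(e^{-t/2}-1+t/2\big)\ge c\,e^{-b/2}(1+t)(t\wedge1)^2 .$$
If $s<r$, then $s=b$ and
$$B(r,s)=e^{-b/2}\big(1-(1+t/2)e^{-t/2}\big)\ge c\,e^{-b/2}(t\wedge1)^2 .$$
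In both cases (\ref{bregman}) follows.

By (\ref{bregman}), the third term is at most
$$\int p(dy)\,Q_{-k}\big[Z_y\,(e^{-Z/2}-e^{-Z_y/2})^2\big]\le C\int p(dy)\,Q_{-k}[B(Z,Z_y)].$$
Let $N_k=Q_{-k}[\Phi(\la X,u_k\ra)]$. Since $\Phi(\la X,u_k\ra)\le1-X^{u_k}$, we have $0\le N_k\le V_0(u)$. By (\ref{conv}), $\int p(dy)\,Q_{-k}[\Phi(Z_y)]=N_{k-1}$. Moreover $\int p(dy)\,Z_y=Z+\la X,\ell_k\ra$. Hence
$$\int p(dy)\,Q_{-k}[B(Z,Z_y)]=N_k-N_{k-1}+\tfrac12\,\sigma_k(1/2).$$
The sum of these nonnegative quantities is at most $V_0(u)+\frac12\sum_k\sigma_k(1/2)$, which is finite. \cqfd

Claims 2 and 3 give (\ref{hell}), and the proposition is proved. \cqfd

\subsection{Identification of the covariant families}

\begin{proposition}\label{ident}
Assume in addition that (\ref{linear}) holds for $u$. Then $I<\infty$ and $V_0(u)=I\,V^\theta(u)$.
\end{proposition}

\pf{Proof} We keep the reference measure $\bR$ built from $u$, so that $\bS^\eps$ has density $\eps D_k^\eps e_k^\eps(S_k)$ on $\mathcal G_k$. Let $\Omega_0$ be the event (\ref{finiteimm}). By monotonicity and concavity,
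$$\eps(1-a_k)\le1-a_k^\eps\le1-a_k\le1/2 .$$
So for every $\eps\in(0,1]$, the limit $D^\eps_\infty$ is positive exactly on $\Omega_0$. The nonnegative martingale $D_k^\eps e_k^\eps(S_k)$ converges $\bR$-a.e. Hence, on $\Omega_0$, $e_k^\eps(S_k)$ has a finite limit $e^\eps_\infty$. We set $e_\infty^\eps=0$ off $\Omega_0$. Lemma \ref{summable} and Proposition \ref{ac}, applied to $\eps u$, give
\begin{equation}\label{dens}
\bS^\eps=\eps\,D^\eps_\infty\,e^\eps_\infty\,\bR .
\end{equation}

We next show that $e^\eps_\infty=e_\infty$, $\bR$-a.e. The function $G_k(t)=V_{-k}(tu_k)$ is concave on $[0,2]$. It satisfies $G_k(0)=0$, $G_k(1)=V_0(u)$ and $G_k(2)\to2V_0(u)$. Therefore $G_k(t)\to tV_0(u)$ on $[0,2]$, and $G_k'(t)\to V_0(u)$ on $(0,2)$. Note that
$$G_k'(t)=Q_{-k}\Big[\sum_{z\in X}u_k(z)(X-\delta_z)^{tu_k}\Big].$$
Since $\eps u_k\le u_k^\eps\le u_k$ and $w_k\le u_k$, we have $e_k^\eps\ge e_k$ a.e.\ and
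$$\bR\big[D_k\,(e_k^\eps-e_k)(S_k)\big]=\Gamma_k^\eps(w_k)-\Gamma_k(w_k)\le G_k'(\eps)-G_k'(1)\longrightarrow0 .$$
Fatou's lemma gives $e_\infty^\eps=e_\infty$.

The variable $\mathbf 1_{\Omega_0}\limsup_ke_k(S_k)$ is unchanged by finite permutations of the steps. By the Hewitt--Savage law, $e_\infty=\chi(S_0)$ a.e.\ for a finite Borel function $\chi\le I$. The distribution of $S_0$ under $\bS^\eps$ is $\eps\,u\,e_0^\eps\,\nu_0$. Comparing with (\ref{dens}) and using $D_\infty^\eps\le1$, we get $e_0^\eps\le\chi$ a.e.\ on $\{u>0\}$. As $\eps$ decreases to $0$ along a sequence, $\Gamma_0^\eps$ increases to $I\nu_0$, so $e_0^\eps$ increases to $I$ a.e. Consequently $I<\infty$, and $\chi=I$ a.e.\ on $\{u>0\}$.

Thus $\bS^\eps=\eps\,I\,D_\infty^\eps\,\bR$. Taking total masses and using (\ref{deriv}), we obtain
$$V_0(u)=I\int_0^1\bR[D^\eps_\infty]\,d\eps .$$
On the other hand $\nu_{-k}(w_k^\eps)=\eps\,\bR[D_k^\eps]$, so (\ref{deriv}) gives $\nu_{-k}(u_k)=\int_0^1\bR[D_k^\eps]\,d\eps$. Letting $k\to\infty$ shows that $\int_0^1\bR[D^\eps_\infty]\,d\eps=V^\theta(u)$. \cqfd

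\section{The classification}

\subsection{The convolution equation}

\begin{proposition}\label{convol}
The entrance family of an eternal population with trivial tail satisfies (\ref{conv}).
\end{proposition}

\pf{Proof} After a shift in time, it is enough to show that $V_0(u)=\int p(dy)\,V_{-1}(\tau_yu)$ for $u\in\cU$. Let $K$ be a compact set, and put
$$r_k=\int_{\G\setminus K}p(dy)\,\tau_yu_{k-1}\;,\quad\Delta_K=V_0(u)-\int_Kp(dy)\,V_{-1}(\tau_yu).$$
By (\ref{lln}), for each $y$ we have $\la X_{-k},\tau_yu_{k-1}\ra\to V_{-1}(\tau_yu)$ a.s. Choose $u'\in\cU$ such that $\tau_yu\le u'$ for all $y\in K$. For $y\in K$ these variables are bounded by $\la X_{-k},T^{k-1}u'\ra$, which converges a.s. So we may integrate the limit over $K$. Moreover $\la X_{-k},h_k\ra\to V_0(u)$ a.s., by (\ref{lln}) and (\ref{basic}). Hence $\la X_{-k},r_k\ra\to\Delta_K$ a.s., and in particular $\Delta_K\ge0$.

It follows that $(X_{-k})^{u_k+r_k}\to e^{-V_0(u)-\Delta_K}$ a.s. Taking expectations and using the concavity of $t\mapsto V_{-k}(u_k+tr_k)$, we get
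$$\Delta_K=\lim_k\big(V_{-k}(u_k+r_k)-V_{-k}(u_k)\big)\le\liminf_k\Gamma_k(r_k).$$
By (\ref{deriv}), $u_{k-1}=\int_0^1w^\eps_{k-1}\,d\eps/\eps$. Since $\Gamma_k\le\Gamma_k^\eps$ and $a_k^\eps\ge1/2$, this yields
$$\Delta_K\le2\int_0^1\sup_k\bS^\eps(Y_k\notin K)\,\frac{d\eps}\eps .$$
By (\ref{deriv}) again, $\int_0^1\bS^\eps[1]\,d\eps/\eps=V_0(u)<\infty$. Lemma \ref{tight} and dominated convergence show that $\Delta_K\to0$ as $K$ increases to $\G$. \cqfd

\subsection{Proof of Theorem \ref{main}.}

We apply Deny's theorem \cite{Deny} to the group $\Z\times\G$. By (\ref{A}), the set $\{-1\}\times{\rm supp}\,p$ generates a dense subgroup. The theorem then states that any continuous solution $F\ge0$ of
\begin{equation}\label{harm}
F(n,x)=\int p(dy)\,F(n-1,x+y)
\end{equation}
can be written, for a finite measure $m$ on $\Theta$, as
\begin{equation}\label{deny}
F(n,x)=\int\lambda(\theta)^ne^{-\theta\cdot x}\,m(d\theta).
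\end{equation}
The measure $m$ is unique and is a measurable function of $F$. Indeed, $\theta\mapsto q_\theta$ is one-to-one by (\ref{A}), and for bounded Borel functions $\varphi_1,\dots,\varphi_k$,
$$\int m(d\theta)\prod_{i=1}^kq_\theta(\varphi_i)=\int p^{\otimes k}(dy)\,F(-k,y_1+\dots+y_k)\prod_{i=1}^k\varphi_i(y_i).$$

Point $(i)$ of the theorem follows from Lemma \ref{tilt}.

\medskip
\pf{Proof of the existence in $(ii)$} Conditionally on its tail, an eternal population is almost surely an eternal population with trivial tail (see Dynkin \cite{Dy78}). We may therefore assume that the tail is trivial, and we must show that the law is some $\bP_M$. The measurability of $M$ is checked below. Let $(Q_n)$ be the entrance family of Lemma \ref{tail}.

Let $\mathcal C$ be the cone of bounded, vaguely continuous functions $\phi\ge0$ on configurations that vanish on $\{X(K)=0\}$ for some compact set $K$. For $\phi\in\mathcal C$, the function $F(n,x)=Q_n[\phi(X+x)]$ is finite and continuous. It solves (\ref{harm}) by Proposition \ref{convol}. Let $m_\phi$ be the corresponding measure in (\ref{deny}). By uniqueness, $m_\phi$ is additive and positively homogeneous in $\phi$. Its total mass is $Q_0[\phi]$.

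The vector lattice $\mathcal C-\mathcal C$ is dense in $L^1(Q_0)$. So for each Borel set $B\subset\Theta$ there is a function $r_B$ with values in $[0,1]$ such that $m_\phi(B)=Q_0[\phi\,r_B]$. The map $B\mapsto r_B$ is countably additive a.e., so it has a version that is a probability kernel $r(X,d\theta)$. We disintegrate the $\sigma$-finite measure $Q_0(dX)\,r(X,d\theta)$ as $m(d\theta)\,\widetilde Q^\theta(dX)$. Then $\widetilde Q^\theta$ is a L\'evy measure for $m$-a.e.\ $\theta$, and
$$Q_n[\phi(X+x)]=\int m(d\theta)\,\lambda(\theta)^ne^{-\theta\cdot x}\,\widetilde Q^\theta[\phi].$$
This identity holds for $\phi\in\mathcal C$, hence for all Borel functions $\phi\ge0$. With $\widetilde V^\theta(v)=\widetilde Q^\theta[1-X^v]$, it gives
\begin{equation}\label{fibres}
V_n(\tau_xv)=\int m(d\theta)\,\lambda(\theta)^ne^{-\theta\cdot x}\,\widetilde V^\theta(v)
\end{equation}
for all Borel functions $v:\G\to[0,1]$.

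Let $u\in\cU$ and $y\in\G$. We have $V_n(\tau_x\tau_yu)=V_n(\tau_{x+y}u)$ and $V_n(\tau_xTu)=V_{n+1}(\tau_xu)$. By (\ref{fibres}) and the uniqueness in (\ref{deny}), for $m$-a.e.\ $\theta$,
\begin{equation}\label{eigen}
\widetilde V^\theta(\tau_yu)=e^{-\theta\cdot y}\,\widetilde V^\theta(u)\quad\mbox{and}\quad\widetilde V^\theta(Tu)=\lambda(\theta)\widetilde V^\theta(u).
\end{equation}
Choose a countable set $\cU_0\subset\cU$ such that every element of $\cU$ is an increasing limit of elements of $\cU_0$. By continuity in $y$ and monotone convergence in $u$, the exceptional set in (\ref{eigen}) can be chosen independently of $y$ and $u$. Thus $(\lambda(\theta)^n\widetilde Q^\theta)$ is a $\theta$-covariant entrance family for $m$-a.e.\ $\theta$.

Let $u\in\cU_0$. By concavity, $T(2u_k)\le2u_{k+1}$. So the sequence $\lambda(\theta)^{-k}\widetilde V^\theta(2u_k)$ is nondecreasing, and it is bounded by $2\widetilde V^\theta(u)$. Its integral against $m$ is $V_{-k}(2u_k)$, which tends to $2V_0(u)$ by Lemma \ref{tail}. Hence almost every one of these families satisfies (\ref{linear}) for all $u\in\cU_0$.

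Let $I(\theta)$ be the intensity constant of $\widetilde Q^\theta$, with $I(\theta)=0$ if $\widetilde Q^\theta=0$. By Proposition \ref{ident}, for $m$-a.e.\ $\theta$ we have $I(\theta)<\infty$ and $\widetilde V^\theta=I(\theta)V^\theta$ on $\cU_0$. Thus $\widetilde Q^\theta=I(\theta)Q^\theta$. The measure $M(d\theta)=I(\theta)m(d\theta)$ is carried by $\Theta_*$, and (\ref{fibres}) shows that $V_n=V_n^M$. So $M$ is admissible. A Markov chain with given transitions is determined by its marginals, and therefore the law of the population is $\bP_M$.

Finally, the function $(n,x)\mapsto V^M_n(\tau_xu^*)$ is of the form (\ref{deny}), with the measure $V^\theta(u^*)M(d\theta)$. Since $V^\theta(u^*)>0$ on $\Theta_*$, this function determines $M$ in a measurable way. \cqfd

\pf{Proof of the uniqueness in $(ii)$} Let $u\in\cU$ and $t\in[0,1]$. By concavity,
$$tV^\theta(u)\le\lambda(\theta)^{-k}V^\theta(tu_k)\le\min\big(V^\theta(u),\,t\,\nu^\theta_{-k}(u_k)\big).$$
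The middle term therefore tends to $tV^\theta(u)$. By dominated convergence, $V^M_{n-k}(tu_k)\to tV_n^M(u)$ for every admissible $M$. Since $\|u_k\|\to0$, it follows that $\la X_{n-k},u_k\ra\to V_n^M(u)$ in probability under $\bP_M$. So the mixture $\int\bP_M\Lambda(dM)$ determines the joint law of the variables $V_n^M(\tau_xu^*)$ under $\Lambda$. As we have just seen, this determines $\Lambda$. \cqfd

\pf{Proof of $(iii)$} A shift in time by one unit maps $\bP_M$ to $\bP_{\lambda M}$, where $\lambda M$ is the measure $\lambda(\theta)M(d\theta)$. By $(ii)$, the mixture is stationary if and only if $M$ and $\lambda M$ have the same law under $\Lambda$. This is clearly the case if $M(\lambda\ne1)=0$ a.s.

Conversely, suppose that the two laws agree, and let $B=\{\lambda\ge1+\eps\}$. The finite random variable $\xi=\int_BV^\theta(u^*)M(d\theta)$ has the same law as a variable that is at least $(1+\eps)\xi$. Hence $\xi=0$, and $M(B)=0$ a.s. The set $\{\lambda\le1-\eps\}$ is treated in the same way. Since an equilibrium is the marginal of a unique stationary eternal population, $(iii)$ follows. \cqfd

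\subsection{Proofs of Corollaries \ref{centred} and \ref{drift}.}

\pf{Proof of Corollary \ref{centred}} If $p$ is centred or symmetric, then (\ref{A}) and Jensen's inequality give $\lambda(\theta)>1$ for $\theta\ne0$. If $p$ has no exponential moment, then $\Theta=\{0\}$. Under the assumption of the corollary, the measures $M$ in (\ref{equil}) are the finite multiples of $\delta_0$ if the system is persistent. Otherwise $M=0$. \cqfd

\pf{Proof of Corollary \ref{drift}} We first recall why a planar system is not persistent. Suppose that $V^0(u^*)=2b>0$, and take $u=u^*$. By Chebyshev's inequality, there are discs $B_k$ of radius $C\sqrt k$ outside which the integral of $P^ku$ is at most $b$. Since $h_k\le P^ku$ and $\int h_k\,dx\ge2b$, we get $\int_{B_k}h_k\,dx\ge b$. By (\ref{basic}) and the Cauchy--Schwarz inequality, $\int\ell_k\,dx\ge c/k$. This contradicts $\sum_k\int\ell_k\,dx\le\int u\,dx$. Hence $V^0(u^*)=0$.

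By (\ref{Vtheta}), $\theta\mapsto V^\theta(u^*)$ is an infimum of continuous functions. So $V^\theta(u^*)\to0$ as $\theta\to0$. Since $\nabla\lambda(0)\ne0$, the set $\{\lambda=1\}$ is a smooth curve near $0$. We can thus pick distinct points $\theta_j\ne0$ on this curve such that $\theta_j\to0$ and $V^{\theta_j}(u^*)\le2^{-j}$. By (\ref{cover}), $M=\sum_j\delta_{\theta_j}$ is admissible. By Theorem \ref{main} $(iii)$, it defines an extremal equilibrium. For any non-zero $u\in\cU$, Lemma \ref{tilt} and monotone convergence show that, under this equilibrium,
$$\E[\la X,u\ra]=\lim_{\eps\to0}\frac{V_0^M(\eps u)}{\eps}=\sum_j\nu_0^{\theta_j}(u)=\infty .$$
This completes the proof. \cqfd

\begin{remark}\label{super}
{\it Continuous time and superprocesses.} In case (C), $\lambda(\theta)^{-t}\nu_0^\theta(T_tu)$ is nonincreasing in the real variable $t$. Thus $V^\theta(T_su)=\lambda(\theta)^sV^\theta(u)$ for all $s\ge0$, and the laws (\ref{equil}) are invariant at all times. They are therefore exactly the equilibria of the continuous-time system.

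Consider now a superprocess with a L\'evy motion satisfying (\ref{A}) and a critical branching mechanism $\Psi$ satisfying (\ref{H}). After a linear time change we may assume that $\Psi'(1)=1$. Then $g(s)=s+\Psi(1-s)$ is a generating function. On functions bounded by $1$, the log-Laplace semigroup of the superprocess is the corresponding semigroup $(T_t)$. So a Poisson process directed by an equilibrium of the superprocess is an equilibrium of (C). It follows that the Laplace functional of any equilibrium of the superprocess is given on $C_c$ by (\ref{equil}).
\end{remark}

\begin{remark}\label{periodic}
{\it Periodic walks.} Let $p$ be an irreducible periodic walk on $\Z^d$, such as the simple random walk. Let $\G_0\simeq\Z^d$ be the subgroup generated by the differences of points of ${\rm supp}\,p$, and fix $y_0\in{\rm supp}\,p$. The restrictions of $X_n-ny_0$ to the cosets of $\G_0$ are eternal populations for an aperiodic walk on $\G_0$. If the tail is trivial, they are independent: Lemma \ref{tail} does not use (\ref{A}), and the limit (\ref{lln}) is additive over the cosets. Hence Theorem \ref{main} $(ii)$ holds with one measure $M$ for each coset.
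\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses the critical reproduction law $\cN$ only through (\ref{A}) and Lemma \ref{onestep}. It therefore applies to any law with these properties, even if the displacements of siblings are dependent. We do not know how to describe the equilibria when (\ref{H}) fails, for instance when $\psi$ is regularly varying with index $1$.
\end{remark}

\end{document}
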